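\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\qloc}{q^{\mathrm{loc}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\VI}{VI}

\title{Stable community detection in sparse random graphs is local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random graphs have partitions of substantial modularity, so the output of a clustering algorithm must be compared with what algorithms achieve on a null model. We identify this benchmark for stable algorithms. The sensitivity of an algorithm is, roughly, the expected number of vertices that change community when two random edges are switched. We prove that on random $d$-regular graphs, for every fixed $d\ge3$, no algorithm of sensitivity $n^{o(1)}$ asymptotically outperforms local algorithms (factors of i.i.d.), whatever its running time. The same holds for maximum cut, independent sets and other objectives built from pairwise terms. In particular, polynomials of degree $n^{o(1)}$ are exactly as powerful as local algorithms for all these problems. We also prove versions for power-law degree sequences and for the preferential attachment model.
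\end{abstract}

\section{Introduction}

A common way to find communities in a network is to search for a partition of high \emph{modularity}~\cite{NG}. A high score alone proves little, because sparse random graphs also have such partitions. With tests of statistical significance in view, Ostroumova Prokhorenkova, Pra{\l}at and Raigorodskii~\cite{OPR} bounded the maximum modularity of random regular graphs and of preferential attachment graphs.

Computing the maximum is NP-hard~\cite{Brandes}, so in practice one sees the score reached by an algorithm. One also wants the communities found to survive small changes in the data~\cite{KLN}. This leads to our question: how much modularity can a stable algorithm find in a random graph?

The simplest stable algorithms are the \emph{local} ones, in which each vertex chooses its community after inspecting a ball of bounded radius. The class of stable algorithms looks much larger. It contains polynomials of polylogarithmic degree in the adjacency matrix, which see the whole graph and serve as a standard model of efficient computation on random inputs~\cite{GJW,Wein}. Whether they can beat local algorithms is a basic question about any optimization problem on sparse random graphs. To our knowledge, it has been answered only for individual problems, by locating both thresholds, and usually only in the limit of large degree.

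We show that they cannot. Let $\qloc(d)$ be the supremum of the modularities attained by local algorithms on the random $d$-regular graph. For every fixed $d\ge3$, the partition $\A$ returned by any algorithm of sensitivity $S$ satisfies, with probability tending to one,
\[
q_\A\le \qloc(d)+O_d\!\left(\frac{\log(S+1)+\log\log n}{\log n}\right).
\]
The algorithm may take unlimited time and may use the names of the vertices. Thus three classes of algorithms reach exactly the same modularity: local algorithms, algorithms of sensitivity $n^{o(1)}$, and polynomials of degree $n^{o(1)}$. Algorithms whose output survives rewiring a fraction $n^{-o(1)}$ of the edges do no better. The proof applies to a general objective, which also covers maximum cut and independent sets.

The proof is a simulation. All vertices share a fixed random \emph{reference graph}. Each vertex copies its own neighbourhood into the reference graph, runs the given algorithm there, and keeps its own label. Adjacent vertices copy slightly different neighbourhoods, and their answers need not be consistent. To repair this, we stop the copying at a random $\eps$-fraction of the vertices. The influence of edges at distance $R$ is then damped by a factor $(1-\eps)^R$. This overcomes a sensitivity of $n^{o(1)}$ while the neighbourhoods are still trees.

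Section~\ref{sec:prelim} gives the definitions and reviews earlier work. Section~\ref{sec:main} proves the general bound. Sections~\ref{sec:regular} and~\ref{sec:PA} apply it to random regular graphs and to models with power-law degrees. Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modularity}

Consider a multigraph on $[n]$ with degrees $d_v\ge1$, and put $N=\sum_vd_v$. Vertex $v$ owns $d_v$ \emph{points}, and the edges form a pairing $P$ of the $N$ points. We write $\bar x$ for the owner of a point $x$ and $Px$ for its partner. The modularity of a partition $\A$ of $[n]$ is
\[
q_\A=\sum_{A\in\A}\left(\frac{2e(A)}{N}-\frac{\vol(A)^2}{N^2}\right),
\]
where $e(A)$ counts the edges inside $A$ and $\vol(A)=\sum_{v\in A}d_v$. Its maximum over $\A$ is denoted by $q^*$.

We work with a more general objective. Let $\K$ be a convex subset of the unit ball of $\ell^2$, and let $\psi:\K^3\to[-1,1]$ be $2$-Lipschitz in each argument. For $\sigma\in\K^n$ define
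\begin{equation}\label{eq:val}
\val(\sigma,P)=\frac1{N^2}\sum_{x,z}\psi\big(\sigma_{\bar x},\sigma_{\overline{Px}},\sigma_{\bar z}\big).
\end{equation}
For modularity, let $\K$ consist of the finitely supported probability vectors, and take $\psi(a,b,c)=\langle a,b-c\rangle$. If $\sigma_v$ is the basis vector indexing the part of $v$, then \eqref{eq:val} equals $q_\A$. For general $\sigma$, sampling the part of each $v$ independently from $\sigma_v$ gives expected modularity at least $\val(\sigma,P)-\sum_vd_v^2/N^2$.

After rescaling, \eqref{eq:val} also expresses modularity with a resolution parameter and maximum cut. Independent sets in $d$-regular graphs correspond to $\K=[0,1]$ and $\psi(a,b,c)=a/d-ab/2$.

\subsection{Random graph models}

\paragraph{Pairing model.}
Here the degrees are given and $P$ is uniformly random. If all degrees equal a fixed $d$, the multigraph is simple with probability bounded away from zero. Conditioned on this event, it is the uniform random $d$-regular graph $\G_{n,d}$; see~\cite{Wormald}. We write \emph{a.a.s.} for ``with probability tending to one as $n\to\infty$''.

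\paragraph{Block models.}
The following extension lets us treat preferential attachment by the same argument. Some points are \emph{frozen} and are paired among themselves in a fixed way. The other points are divided into blocks, which are paired independently. Each block receives either a uniform pairing of its points or a uniform matching between two prescribed halves. For a non-frozen point $x$, let $W(x)$ be its set of possible partners, and put $b=\min_x|W(x)|$. The pairing model has one block, no frozen points, and $b=N-1$.

\paragraph{Preferential attachment.}
In the graph $G_m^n$ of~\cite{BR,BRST}, the vertices $1,\dots,n$ arrive in order, and each is the tail of $m$ numbered edges. The $j$th edge overall chooses $s$ as its head with probability $\deg(s)/(2j-1)$. Here $\deg$ is the current degree, counting the tail of the new edge.

\subsection{Stable and local algorithms}

An \emph{algorithm} is any function $F$ from pairings to $\K^n$. It may also depend on a random seed independent of the input. We abbreviate $\val(F(P),P)$ to $\val(F)$.

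For $y\in W(x)$, the \emph{switching} $P^{xy}$ is obtained from $P$ by pairing $x$ with $y$ and $Px$ with $Py$. If $Px=y$, nothing changes. For a vector-valued function $f$ of the pairing, put
\[
I_x(f,P)=\frac1{|W(x)|}\sum_{y\in W(x)}\|f(P)-f(P^{xy})\|^2,
\]
with $I_x=0$ for frozen $x$. The \emph{sensitivity} of $F$ is
\begin{equation}\label{eq:S}
S=\frac1N\,\E\sum_x\sum_vI_x(F_v,P).
\end{equation}
The same seed is used before and after the switching. For an algorithm defined only on simple graphs, we condition on $P$ being simple and do not perform switchings that destroy simplicity.

A clustering algorithm usually returns a partition without labels on its parts. Min-wise hashing~\cite{Broder} supplies labels at little cost. Recall that the \emph{variation of information} between two partitions is
\[
\VI(\A,\B)=\frac1n\sum_{A\in\A,\,B\in\B}|A\cap B|\log\frac{|A||B|}{|A\cap B|^2}.
\]

\begin{lem}\label{lem:labels}
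Suppose that $\A$ and $\B$ agree after deleting a set $M$ of vertices. Label every part by its first vertex in a common uniformly random order. The expected number of vertices with different labels in $\A$ and $\B$ is at most $\min\{4|M|,\,n\VI(\A,\B)\}$.
\end{lem}

\begin{proof}
A vertex of $A\cap B$ gets different labels with probability
\[
\frac{|A\triangle B|}{|A\cup B|}\le\left(1-\frac{|A\cap B|}{|A|}\right)+\left(1-\frac{|A\cap B|}{|B|}\right).
\]
The second bound follows from $1-t\le-\log t$. For the first, sum the first bracket over the vertices of $A$. The result is $1/|A|$ times the number of ordered pairs in $A$ separated by $\B$, so it is at most $2|A\cap M|$. The other bracket is symmetric.
\end{proof}

So an algorithm that moves $s$ vertices on average under a random switching has a labelled version of sensitivity at most $8s$.

To define local algorithms, give every vertex an independent uniform mark in $[0,1]$. An algorithm is \emph{$(\Delta,R)$-local} if its output at $v$ is determined by the following data:
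\begin{itemize}
\item the name and mark of $v$;
\item the names, marks and incident pairs of the vertices reachable from $v$ by a path of length at most $R$ on which all degrees are at most $\Delta$.
\end{itemize}
For $\Delta\ge2$, each vertex reads at most $\Delta^{R+2}$ pairs. In a given block model, let $\Lambda_{\Delta,R}$ be the supremum of $\E\val(L)$ over $(\Delta,R)$-local algorithms $L$.

\subsection{Previous results}

For the maximum modularity, a.a.s.\ $2/d-o(1)\le q^*(\G_{n,d})\le2/\sqrt d$~\cite{MS,OPR}, and Lichev and Mitsche~\cite{LM} showed that the lower bound is not tight. The lower bound $q^*(G_m^n)=\Omega(1/\sqrt m)$ of~\cite{OPR} was matched up to a factor $\sqrt{\log m}$ by Rybarczyk and Sulkowska~\cite{RS}. See~\cite{survey} for a survey. Algorithmic barriers for modularity in a planted model are studied in~\cite{BGH}.

Local algorithms on random regular graphs were studied by Hatami, Lov\'asz and Szegedy~\cite{HLS}. Gamarnik and Sudan~\cite{GS} proved that they are suboptimal for independent sets when $d$ is large. Rahman and Vir\'ag~\cite{RV} showed that they lose a factor tending to two as $d\to\infty$. Gamarnik, Jagannath and Wein~\cite{GJW} extended the underlying overlap gap method to low-degree polynomials. Wein~\cite{Wein} then proved, for independent sets in $G(n,d/n)$, that the local and low-degree thresholds agree to first order as $d\to\infty$. These arguments allow polynomials of much higher degree than ours does, but they rely on the solution space of the particular problem. In Gaussian models, message passing is known to match Lipschitz algorithms for certain spin glasses~\cite{HS} and polynomials of constant degree for matrix estimation~\cite{MW}.

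Definition~\eqref{eq:S} is a degree-preserving version of the average sensitivity of Varma and Yoshida~\cite{VY}. They showed that locally computable solutions have low sensitivity. Our theorem is a converse for random inputs.

Three ingredients of our proof have precedents. G\"o\"os et al.~\cite{Goos} simulate algorithms that make very few probes by running them in a virtual graph. Making a recursion on a tree local by allowing rare defects is familiar from W\"astlund's work on random matchings~\cite{Wastlund}. Inequality~\eqref{eq:enflo} below is Enflo's inequality for the cube~\cite{Enflo}.

\section{An upper bound in terms of sensitivity}\label{sec:main}

Fix a block model and an integer $\Delta\ge2$. A point is \emph{light} if it is not frozen and its owner has degree at most $\Delta$. Let $\tau$ be the fraction of points that are not light. All implicit constants in this section are absolute.

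\begin{thm}\label{thm:main}
There is an absolute constant $K$ with the following property. For every integer $R\ge1$, every $\eps\in(0,1)$ and every algorithm $F$ of sensitivity $S$,
\[
\E\big(\val(F)-\Lambda_{\Delta,R}-6\eps-6\tau\big)_+^2
\le K\sqrt{\Delta S(1-\eps)^R+\frac{(S+1)\Delta^{4R+20}}{b}}\,.
\]
\end{thm}

We first describe how to copy part of one pairing into another, and bound the effect of copying one more layer.

\subsection{Planting}

Call a set $C$ of non-frozen pairs \emph{admissible} if some pairing of the model contains it. For a pairing $P$, define the pairing $P^C\supseteq C$ as follows. Starting from a point not covered by $C$, follow pairs of $P$ and $C$ alternately until another uncovered point is reached. Pair the two ends of this path. The path has odd length and stays in one block, or is a frozen pair, so $P^C$ belongs to the model. Planting a single pair $xy$ gives the switching $P^{xy}$.

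From now on, $P$ and $Q$ are independent samples from the model. An \emph{exploration} of $Q$ repeatedly chooses a non-frozen point and reveals its pair. Each choice, including the decision to stop, depends only on the pairs already revealed. The \emph{outcome} is the set of revealed pairs. When an exploration uses additional independent randomness, we condition on that randomness.

\begin{lem}\label{lem:plant}
\textup{(i)} If $C\cup D$ is admissible, then $(P^C)^D=P^{C\cup D}$.

\textup{(ii)} Let $C$ be the outcome of an exploration of $Q$. Given $C$, the pairings $P^C$ and $Q$ are independent and uniform among the pairings containing $C$.
\end{lem}

\begin{proof}
For (i), take a path alternating between $P^C$ and $D$ whose ends are not covered by $C\cup D$. Expand each of its $P^C$-pairs into the path that defines it. This gives the path alternating between $P$ and $C\cup D$ with the same ends.

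For (ii), a possible outcome $C$ occurs exactly when $C\subseteq Q$. Hence, given $C$, the pairing $Q$ is uniform among the completions of $C$ and independent of $P$. Consider the permutations of the uncovered non-frozen points that preserve the blocks and their halves. They preserve the law of $P$, commute with $P\mapsto P^C$, and act transitively on the completions of $C$. So $P^C$ is uniform too.
\end{proof}

\begin{lem}\label{lem:layer}
Let $k\ge2$ and $k^4\le b$. Let $C$ be the outcome of an exploration of $Q$, and let $X$ be a set of uncovered non-frozen points determined by $C$, with $|C|,|X|\le k$. Form $C'$ by adding to $C$ all pairs of $Q$ that meet $X$. Then, for every function $f$ from pairings to the unit ball of $\ell^2$,
\[
\E\|f(P^C)-f(P^{C'})\|^2\le2\,\E\sum_{x\in X}I_x(f,Q)+O(k^2/b).
\]
\end{lem}

\begin{proof}
Condition on $C$. Put $M=P^C$ and $y_x=Qx$ for $x\in X$. Call $(M,y)$ \emph{good} if the $4|X|$ points
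\[
x,\quad Mx,\quad y_x,\quad My_x\qquad(x\in X)
\]
are distinct. This can fail only if some $Mx$ lies in $X$, some $y_x$ lies in $X\cup MX$, or two of the points $y_x$ are paired in $M$. By Lemma~\ref{lem:plant}(ii), each of these events has probability $O(k^2/b)$. Since $\|f\|\le1$, they contribute $O(k^2/b)$ to the expectation.

All good configurations have the same probability. For $x\in X$, let $\iota_x$ replace $M$ by $M^{xy_x}$ and replace $y_x$ by the old partner $Mx$. This is an involution of the set of good configurations. Different $\iota_x$ act on disjoint quadruples of points, so they commute. By Lemma~\ref{lem:plant}(i), their product takes $M$ to $P^{C'}$.

Composition with $\iota_x$ defines a unitary involution $U_x$ on the space of $\ell^2$-valued functions of a good configuration. For every $g$ in this space,
\begin{equation}\label{eq:enflo}
\Big\|g-\prod_{x\in X}U_x\,g\Big\|^2\le\sum_{x\in X}\|g-U_xg\|^2.
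\end{equation}
Indeed, the $U_x$ have orthogonal common eigenspaces. On an eigenspace where their product is $-1$, at least one of them is $-1$.

Apply \eqref{eq:enflo} to $g(M,y)=f(M)$, and drop the restriction to good configurations on the right. Given $M$, the point $y_x$ is uniform on a subset of $W(x)$ of size at least $|W(x)|-2k\ge|W(x)|/2$. So the term of $x$ is at most $2\,\E[I_x(f,M)\mid C]$. This equals $2\,\E[I_x(f,Q)\mid C]$ by Lemma~\ref{lem:plant}(ii). Averaging over $C$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The asserted bound is concave in $S$, so we may fix the seed of $F$. Put
\[
k=\Delta^{R+5},\qquad \eta=\sqrt{\Delta S(1-\eps)^R+(S+1)k^4/b}.
\]
We may assume that $k^4\le b$, since the left side of the theorem is at most $4$. Write $I_y(v)=I_y(F_v,Q)$, so that
\begin{equation}\label{eq:total}
\E\sum_{y,v}I_y(v)=NS.
\end{equation}

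\paragraph{The local algorithm.}
We regard $P$ as the reference and $Q$ as the input. Using the marks, declare each vertex of degree at most $\Delta$ \emph{open} independently with probability $1-\eps$. All other vertices are closed. \emph{Open distance} is distance in the graph formed by the non-frozen pairs of $Q$ between open vertices.

For open $v$, let $C(v)$ be the set of non-frozen pairs of $Q$ incident with a vertex at open distance at most $R$ from $v$. For closed $v$, let $C(v)=\emptyset$. Define
\[
L_v=F_v\big(P^{C(v)}\big).
\]
For each fixed $P$, this is a $(\Delta,R)$-local algorithm with input $Q$. Hence
\begin{equation}\label{eq:local}
\E[\val(L,Q)\mid P]\le\Lambda_{\Delta,R}.
\end{equation}

For a non-frozen point $x$, let $C_x$ consist of its pair in $Q$ together with $C(\bar x)$ and $C(\overline{Qx})$. For frozen $x$, let $C_x=\emptyset$. Choose independent uniform points $x,z$, and set
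\[
u=\bar x,\qquad v=\overline{Qx},\qquad w=\bar z,\qquad P^*=P^{C_x\cup C_z}.
\]
Given $x$, $z$ and the marks, $C_x\cup C_z$ is the outcome of an exploration and has at most $k$ pairs. By Lemma~\ref{lem:plant}, the pairing $P^*$ has the law of the model and is independent of $x$, $z$ and the marks. Moreover, $P^*x=Qx$.

We will show that $L_u,L_v,L_w$ are close to the corresponding outputs of the single run $F(P^*)$.

\paragraph{Planting the neighbourhood of an adjacent vertex.}
Let $\mathcal E$ be the event that $x$ is not frozen and $u$ is open. On $\mathcal E$ we have $C_x=C(u)\cup C(v)$, and $C(u)$ determines $v$. If $v$ is closed, put $X=\emptyset$. Otherwise, let $X$ consist of the non-frozen points not covered by $C(u)$ whose owners are within open distance $R$ of $v$.

Every open path of length at most $R$ from $v$ uses only pairs of $C(u)$. Hence $X$ is determined by $C(u)$, given $x$ and the marks. The owners of its points are at open distance exactly $R+1$ from $u$. Adding to $C(u)$ the pairs that meet $X$ gives $C_x$. An open vertex owns at most $\Delta$ choices of $x$, so Lemma~\ref{lem:layer} yields
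\[
\E\big[\one_{\mathcal E}\|L_u-F_u(P^{C_x})\|^2\big]
\le\frac{2\Delta}{N}\sum_{s,y}\E\big[\one_{\mathcal D(s,y)}I_y(s)\big]+O(k^2/b).
\]
Here $\mathcal D(s,y)$ is the event that $\bar y$ is at open distance $R+1$ from the vertex $s$.

Let $H$ be the graph of non-frozen pairs of $Q$ between vertices of degree at most $\Delta$. Call $s$ \emph{tangled} if two different paths in $H$, each of length at most $R+1$, lead from $s$ to the same vertex. A breadth-first search from $s$ to this depth exposes at most $k$ pairs. Each hits a previously discovered vertex of $H$ with probability at most $2k/b$. Thus $s$ is tangled with probability $O(k^2/b)$. In that case we use the bounds $I_y(s)\le4$ and $\sum_y\one_{\mathcal D(s,y)}\le k$.

If $s$ is not tangled, then $\mathcal D(s,y)$ requires all vertices of one particular path of length $R+1$ to be open. Given $Q$, this has probability at most $(1-\eps)^R$. The influence $I_y(s)$ depends on $Q$ but not on the marks. By \eqref{eq:total}, therefore,
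\begin{equation}\label{eq:near}
\E\big[\one_{\mathcal E}\|L_u-F_u(P^{C_x})\|^2\big]
\le2\Delta S(1-\eps)^R+O(\Delta k^3/b)=O(\eta^2).
\end{equation}

\paragraph{Planting the neighbourhood of an independent point.}
Fix a vertex $s$, and let $C$ be either $\emptyset$ or $C_x$. We pass from $C$ to $C\cup C_z$ in $R+2$ layers; if $z$ is frozen, they are all empty. First reveal the pair of $z$. Then, for $j=0,\dots,R$, reveal the non-frozen pairs at the vertices whose open distance from the open ends of that pair is $j$. Points already covered are skipped.

Each layer is determined by what has been revealed before it, and the layers consist of distinct points covered by $C_z$. Lemma~\ref{lem:layer} and the Cauchy--Schwarz inequality give
\[
\E\|F_s(P^C)-F_s(P^{C\cup C_z})\|^2
\le2(R+2)\,\E\sum_{y\text{ covered by }C_z}I_y(s)+O(R^2k^2/b).
\]
Suppose that $C_z$ covers $y$. Then either $z\in\{y,Qy\}$, or one of $z,Qz$ belongs to a vertex within open distance $R$ of $\bar y$ or $\overline{Qy}$. Given $Q$ and the marks, this leaves at most $2+4\Delta^{R+2}\le k$ choices of $z$. Hence
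\[
\E\|F_s(P^C)-F_s(P^{C\cup C_z})\|^2
\le\frac{2(R+2)k}{N}\,\E\sum_yI_y(s)+O(R^2k^2/b).
\]
This holds for each fixed $x$ and $s$. Now let $s$ be the owner of a uniform point independent of $P,Q,z$ and the marks. The point may be $x$ itself. By \eqref{eq:total} and $b\le N$,
\begin{equation}\label{eq:far}
\E\big[\one_{\{d_s\le\Delta\}}\|F_s(P^C)-F_s(P^{C\cup C_z})\|^2\big]
=O\!\left(\frac{Rk\Delta S}{N}+\frac{R^2k^2}{b}\right)=O(\eta^2).
\end{equation}

Let $\mathcal O$ be the event that $x,Qx,z$ are light and $u,v,w$ are open. Combining \eqref{eq:near} with \eqref{eq:far} for $s=u$ and $C=C_x$ gives $\E[\one_{\mathcal E}\|L_u-F_u(P^*)\|]=O(\eta)$. Replacing $x$ by $Qx$, or exchanging $x$ and $z$, preserves both $P^*$ and the joint law. Therefore
\begin{equation}\label{eq:consistent}
\E\Big[\one_{\mathcal O}\sum_{s\in\{u,v,w\}}\|L_s-F_s(P^*)\|\Big]=O(\eta).
\end{equation}

\paragraph{Comparing the values.}
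Let $Z(P)$ be the expression \eqref{eq:val} for $\sigma=F(P)$, keeping only the terms in which all three points are light. Then $|Z-\val(F)|\le3\tau$. At most $4k$ points have different partners in $P$ and $P^*$. Since $\psi$ is $2$-Lipschitz in each argument,
\[
|Z(P^*)-Z(P)|\le\frac6N\sum_{y\text{ light}}\|F_{\bar y}(P^*)-F_{\bar y}(P)\|+\frac{8k}N.
\]
Apply \eqref{eq:far} twice, with $s$ the owner of a third independent point: first to plant $C_x$ into $P$, and then to add $C_z$. We obtain
\begin{equation}\label{eq:Z}
\E|Z(P^*)-Z(P)|=O(\eta).
\end{equation}

Put $\theta=\Lambda_{\Delta,R}+6\eps+3\tau$ and $\varphi=(Z-\theta)_+$, so that $0\le\varphi\le2$. Write
\[
\psi^*=\psi\big(F_u(P^*),F_v(P^*),F_w(P^*)\big),\qquad \psi^L=\psi(L_u,L_v,L_w).
\]
Then
\begin{align*}
\E[\varphi Z]
&\le\E[\varphi(P^*)\,\psi^*\one_{\mathcal O}]+3\eps\,\E\varphi\\
&\le\E[\varphi(P)\,\psi^L\one_{\mathcal O}]+3\eps\,\E\varphi+O(\eta)\\
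&\le\E[\varphi(P)\,\psi^L]+(6\eps+3\tau)\,\E\varphi+O(\eta)\\
&\le\theta\,\E\varphi+O(\eta).
\end{align*}
The first line holds because $P^*x=Qx$ and because $P^*$, $x$, $z$ and the marks are independent. The second uses \eqref{eq:consistent} and \eqref{eq:Z}. The third holds because $\mathcal O$ is independent of $P$ and fails with probability at most $3\eps+3\tau$. The last is \eqref{eq:local}.

It follows that $\E\varphi^2=\E[\varphi(Z-\theta)]=O(\eta)$. Since $\val(F)\le Z+3\tau$, the theorem is proved.\qed

\section{Random $d$-regular graphs}\label{sec:regular}

Fix $d\ge3$. Attach independent uniform marks to the vertices and half-edges of the infinite $d$-regular tree. A \emph{tree rule} assigns to every vertex $v$ a value $\sigma_v\in\K$, using the same measurable, isomorphism-invariant function of a marked ball of finite radius around $v$. These are the block factors of i.i.d. Define
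\[
\Lambda(d)=\sup\E\,\psi(\sigma_u,\sigma_v,\sigma'),
\]
where the supremum is over tree rules, $uv$ is an edge, and $\sigma'$ is an independent copy of $\sigma_u$. For modularity, each vertex can sample a label from its probability vector. In this case $\Lambda(d)$ equals
\[
\qloc(d)=\sup\Big(\pr(\sigma_u=\sigma_v)-\sum_i\pr(\sigma_u=i)^2\Big),
\]
with the supremum over integer-valued tree rules.

\subsection{Lower bound}\label{sub:lower}

It is standard that every value below $\Lambda(d)$ can be reached with bounded sensitivity. Run a tree rule on the random graph, using a fixed output wherever the relevant ball is not a tree. A switching, or a change of one mark, affects $O(1)$ outputs. So $S=O(1)$, and the value is concentrated by Azuma's inequality. The expected number of vertices whose ball is not a tree is $O(1)$. Hence the value converges in probability to that of the tree rule.

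\subsection{Upper bound}

The next theorem is our main result. It shows that raising the sensitivity from $O(1)$ to $n^{o(1)}$ gains nothing.

\begin{thm}\label{thm:regular}
Let $d\ge3$, and let $F$ be an algorithm of sensitivity $S=S(n)$ on $\G_{n,d}$ or on the $d$-regular pairing model. Then a.a.s.
\[
\val(F)\le\Lambda(d)+O_d\!\left(\frac{\log(S+1)+\log\log n}{\log n}\right).
\]
Moreover, for every $\delta\in(0,1)$ there is $c=c(d,\delta)>0$ such that, for large $n$,
\[
S\le n^c\quad\Longrightarrow\quad\pr\big(\val(F)\ge\Lambda(d)+\delta\big)\le n^{-c}.
\]
In particular, an algorithm of sensitivity $n^{o(1)}$ a.a.s.\ returns a partition of modularity at most $\qloc(d)+o(1)$.
\end{thm}

\begin{proof}
If $F$ is defined only on simple graphs, give it a constant output on all other pairings. A random switching destroys simplicity with probability $O_d(1/n)$. By reversibility, the probability that a uniform pairing is not simple but becomes simple is also $O_d(1/n)$. So the extension has sensitivity at most $S+O_d(1)$. Since simplicity has probability bounded away from zero, it is enough to treat the pairing model.

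Take $\Delta=d$ and $R=\lfloor\frac1{10}\log_dn\rfloor$. Then $\tau=0$ and $b=dn-1$.

A $(d,R)$-local algorithm gives a tree rule as follows. Each vertex of the tree uses its marks to choose an independent uniform name in $[n]$ and a uniform ordering of its $d$ half-edges. It then applies the algorithm, using a fixed output if two names in its view coincide. Consider the views from the ends of a random edge of the pairing and from an independent vertex. Exposing them point by point couples them with the corresponding views in two independent trees, unless a name is repeated. This has probability $O(d^{2R+4}/n)$. Consequently
\[
\Lambda_{d,R}\le\Lambda(d)+O_d(n^{-4/5}).
\]
Theorem~\ref{thm:main} now gives, for every $\eps\in(0,1)$,
\begin{equation}\label{eq:regular}
\E\big(\val(F)-\Lambda(d)-6\eps\big)_+^2
=O_d\!\left(\sqrt{(S+1)\big(e^{-\eps R}+n^{-3/5}\big)}\right).
\end{equation}

For the first assertion, take $\eps=(\log(S+1)+6\log\log n)/R$. If $S>\sqrt n$ or $\eps\ge1$, the assertion is trivial. Otherwise the right side of \eqref{eq:regular} is $O_d(\log^{-3}n)$. By Markov's inequality, a.a.s.\ $\val(F)\le\Lambda(d)+6\eps+1/\log n$.

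For the second assertion, take $\eps=\delta/12$. Choose $c\in(0,1/10)$ with $e^{-\eps R}=O(n^{-5c})$. If $S\le n^c$, the right side of \eqref{eq:regular} is $O_d(n^{-2c})$. Markov's inequality completes the proof.
\end{proof}

\subsection{Low-degree polynomials}

In the pairing model, consider algorithms of the form $F_v=\Pi(p_v)$ with the following properties:
\begin{itemize}
\item each coordinate of the vector $p_v$ is a polynomial of degree at most $D$ in the indicators $\one_{\{Px=y\}}$, with coefficients that may depend on a seed;
\item $\E\sum_v\|p_v\|^2\le Bn$;
\item the rounding map $\Pi$ is $1$-Lipschitz and takes values in $\K$.
\end{itemize}
Polynomials in the entries of the adjacency matrix are a special case. For modularity, $\Pi$ can be the nearest-point projection onto a simplex. A rounding map with a larger Lipschitz constant is covered by rescaling $p_v$ and increasing $B$.

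\begin{cor}\label{cor:poly}
Such an algorithm has sensitivity at most $16BD$. Hence, if $BD=n^{o(1)}$, then a.a.s.\ $\val(F)\le\Lambda(d)+o(1)$. Conversely, for every $\delta>0$, some such algorithm with $B=1$ and bounded $D$ a.a.s.\ has value at least $\Lambda(d)-\delta$.
\end{cor}

\begin{proof}
Let $T$ be the Markov operator of a random switching. A random switching has the same effect, in law, as a uniform transposition of the points. In particular, $T$ is self-adjoint.

A transposition permutes the monomials. It fixes a given monomial of degree at most $D$ with probability at least $1-4D/N$. On the formal span of these monomials, $T$ therefore acts as a symmetric stochastic matrix with diagonal entries at least $1-4D/N$. By Gershgorin's theorem, its eigenvalues are at least $1-8D/N$. The space of polynomial functions is a quotient of this formal span, so the same bound holds there. For each coordinate $p$ we get
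\[
\E\big(p(P)-p(P^{xy})\big)^2=2\langle p,(1-T)p\rangle\le\frac{16D}{N}\,\E p^2.
\]
Summing over coordinates and vertices gives $S\le16BD$, and Theorem~\ref{thm:regular} applies.

For the converse, treat the marks in Section~\ref{sub:lower} as the seed. Each output is computed by querying the partners of boundedly many points. It is therefore a polynomial of bounded degree, and it already takes values in $\K$.
\end{proof}

\subsection{Robust partitions}

Karrer, Levina and Newman~\cite{KLN} proposed to assess communities by rewiring a small fraction of the edges and measuring the variation of information. We can bound the modularity of any algorithm that is robust in this sense. In the pairing model, let $P_t$ be obtained from $P$ by a Poisson number of random switchings with mean $t$.

\begin{cor}\label{cor:robust}
Let $\A(P)$ be the partition returned by an algorithm, possibly with a seed. Suppose that $\E\VI(\A(P),\A(P_t))=o(1)$ for some $t=n^{1-o(1)}$. Then a.a.s.\ $q_\A\le\qloc(d)+o(1)$.
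\end{cor}

\begin{proof}
Label the parts as in Lemma~\ref{lem:labels}, obtaining an algorithm $F$. Then $\E\sum_v\|F_v(P)-F_v(P_t)\|^2=o(n)$. For each seed, put
\[
\widetilde F(P)=\E[F(P_t)\mid P]=\big(e^{-t(1-T)}F\big)(P).
\]
This takes values in $\K^n$ by convexity. Jensen's inequality gives $\E\sum_v\|F_v-\widetilde F_v\|^2=o(n)$, so $\E|\val(F)-\val(\widetilde F)|=o(1)$.

Since $2\lambda e^{-2t\lambda}\le1/t$ for all $\lambda\ge0$, the spectral theorem shows that $\widetilde F$ has sensitivity at most $n/t=n^{o(1)}$. Apply Theorem~\ref{thm:regular} to $\widetilde F$.
\end{proof}

\section{Power-law degrees and the Preferential Attachment model}\label{sec:PA}

Call a family of degree sequences \emph{uniformly integrable} if
\[
\lim_{\Delta\to\infty}\limsup_{n\to\infty}\frac1N\sum_{v:\,d_v>\Delta}d_v=0.
\]
This includes power laws with any exponent greater than $2$.

For an algorithm on $G_m^n$, we define sensitivity by the following switching. Choose two independent uniform edges. If neither is a loop and both would still point to strictly older vertices, exchange their heads. The sensitivity is $\E\sum_v\|F_v(G_m^n)-F_v(G')\|^2$, where $G'$ is the resulting graph.

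To obtain a block model, split $[n]$ into $J$ intervals of nearly equal length. For $i<j$, group together the edges with head in interval $i$ and tail in interval $j$. Freeze the edges inside an interval, and those in groups with fewer than $n/J^3$ edges. The \emph{blueprint} of $G_m^n$ records:
\begin{itemize}
\item the frozen edges;
\item the group of every other numbered edge;
\item for every vertex, the number of edges of each group that have it as their head.
\end{itemize}
The blueprint plays the role that the degree sequence plays in the pairing model.

\begin{lem}\label{lem:PA}
Given its blueprint, $G_m^n$ is distributed as a block model with $b\ge n/J^3$. If an algorithm has sensitivity $S$ on $G_m^n$, then its sensitivity in this block model has mean at most $mJ^3S$. Moreover, for fixed $m$, we have $\limsup_n\E\tau\to0$ as $J,\Delta\to\infty$.
\end{lem}

\begin{proof}
The probability of a given list of heads is a product of fractions with fixed denominators. The numerators for the loops at $s$ depend only on which edges of $s$ are loops. The numerators for the other edges into $s$ are consecutive integers, starting at the degree of $s$ just after its arrival. So the probability depends only on the loops and the in-degrees. All lists with the same blueprint are therefore equally likely. Within a group, every tail is younger than every head. Hence the groups are matched uniformly and independently.

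A switching in a block exchanges the heads of two edges. Each ordered pair of edges in a block arises twice in \eqref{eq:S}. Since $N=2mn$, the mean sensitivity in the block model is at most $2(mn)^2S/(N\cdot n/J^3)=mJ^3S$.

The expected number of edges from $t$ to $s\le t$ is $O_m((st)^{-1/2})$~\cite{BR}. So the expected number inside interval $i$ is $O_m(n/(Ji))$. The small groups contain at most $n/J$ edges. Thus the expected fraction of frozen points is $O_m((1+\log J)/J)$.

Finally, the proportion of vertices of degree $j\ge m$ converges in probability to $2m(m+1)/(j(j+1)(j+2))$~\cite{BRST}. This distribution has mean $2m=N/n$. So the expected fraction of points at vertices of degree greater than $\Delta$ tends to zero as $n\to\infty$ and then $\Delta\to\infty$.
\end{proof}

In both models, a stable algorithm can be matched by one in which each vertex reads a number of nearby edges polynomial in the sensitivity.

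\begin{thm}\label{thm:PA}
Consider the pairing model with uniformly integrable degrees, or $G_m^n$ with $m$ fixed. For every $\delta\in(0,1)$ there are constants $C$ and $\Delta$, and $J$ in the second case, such that the following holds for large $n$. If $F$ has sensitivity $S\le n^{1/C}$, then there is $R$ with $\Delta^{R+2}\le(S+2)^C$ and
\[
\pr\big(\val(F)>\Lambda_{\Delta,R}+\delta\big)\le\delta.
\]
For $G_m^n$, the value $\Lambda_{\Delta,R}$ is computed in the block model given by the blueprint.
\end{thm}

\begin{proof}
Choose $\Delta$ and $J$ so that $\E\tau\le\delta^2/100$ for large $n$. Let $S'=S$ in the pairing model and $S'=mJ^3S$ for $G_m^n$. Put
\[
\eps=\delta/24,\qquad R=\big\lceil\eps^{-1}\log\big(\Delta(S'+1)/\kappa\big)\big\rceil,
\]
where $\kappa\in(0,1)$ is a small constant. Then $\Delta S'(1-\eps)^R\le\kappa$. Also, $(S'+1)\Delta^{4R+20}\le(S+2)^{C/2}$ for a suitable constant $C$. Since $b=\Omega(n)$ and $S\le n^{1/C}$, the second term under the square root in Theorem~\ref{thm:main} is $o(1)$.

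Apply that theorem, conditionally on the blueprint in the second case, and average using Jensen's inequality. For large $n$,
\[
\E\big(\val(F)-\Lambda_{\Delta,R}-\delta/4-6\tau\big)_+^2\le K\sqrt{2\kappa}.
\]
If $\kappa$ is small enough, the quantity in parentheses exceeds $\delta/2$ with probability at most $\delta/2$. By Markov's inequality, $\pr(6\tau>\delta/4)\le\delta/4$. Together these give the result.
\end{proof}

\section{Discussion and future research}\label{sec:discussion}

On random regular graphs, $\qloc(d)$ is the exact benchmark for stable clustering. A stable algorithm that scores above it by a fixed margin is giving evidence against the null model, even if its score is below the maximum modularity of that model. More generally, any upper bound for factors of i.i.d.\ on an objective of the form \eqref{eq:val} now applies, at the same $d$, to polynomials of degree $n^{o(1)}$.

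We have not computed $\qloc(d)$, and we do not know whether $q^*(\G_{n,d})$ converges to it. Theorem~\ref{thm:regular} gives a dichotomy. Either it does, or there are $\delta,c>0$ such that every algorithm that a.a.s.\ comes within $\delta$ of $q^*$ has sensitivity greater than $n^c$ for infinitely many $n$. For independent sets with $d$ large, local algorithms are known to be suboptimal~\cite{GS}.

Our bound loses $O_d(\alpha)$ at sensitivity $n^\alpha$, because the planted neighbourhoods must remain smaller than the graph. Every algorithm has sensitivity $O(n)$. Is sensitivity $o(n)$ already enough to rule out any gain over local algorithms?

Finally, our local algorithm for preferential attachment is allowed to know the blueprint, and it would be good to remove this dependence. It would also be useful to estimate the sensitivity of practical heuristics such as the Louvain method on these null models.

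\end{document}
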